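\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\punkt}[1]{\bigskip\centerline{\large\bf #1}\medskip\par\noindent}
\newcommand{\St}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\A}{{\cal A}}
\newcommand{\T}{{\cal T}}
\newcommand{\Capa}{\mathop{\rm Cap}\nolimits}
\newcommand{\diam}{\mathop{\rm diam}}
\newcommand{\eps}{\varepsilon}
\begin{document}
\title{Volterra Operators with Degenerate Kernels on Trees and Sobolev Inequalities in Simply Connected Plane Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Volterra operators on a rooted tree whose kernels are degenerate and may change sign. Such an operator is bounded from $\ell_p$ to $L_q$, $1<p\le q<\infty$, if and only if it is of weak type relative to each function in the finite-dimensional space spanned by the kernel. From this we obtain a criterion for the embedding of a weighted Sobolev space of any order $l\ge2$, on an arbitrary simply connected plane domain, into $L_q(\mu)$ with an arbitrary measure $\mu$. The criterion is Maz'ya's isocapacitary inequality with constants replaced by polynomials of degree less than $l$. It fails for infinitely connected domains.
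\end{abstract}

\punkt{Introduction}
A basic problem of the theory of Sobolev spaces is to find necessary and sufficient conditions on a domain $\Omega$, a weight $u$ and a measure $\mu$ for the inequality
$$
\|f\|_{L_q(\Omega,\mu)}\le C\left(\|f\|_{L_p(B_0)}+\|u\nabla^lf\|_{L_p(\Omega)}\right),
\eqno(1)
$$
where $B_0$ is a fixed ball inside $\Omega$. On the half-line, Taylor's formula turns (1) into an estimate for the Volterra operator with kernel $(x-t)^{l-1}$, for which see \cite{St}. Rychkov \cite{Ry} treated the sign-changing kernels $\sum a_k(x)t^k$ for $p=q=2$ under a doubling condition. He deduced that multipliers of weighted Sobolev spaces on the half-line are described through their action on polynomials.

In several variables the case $l=1$, $p\le q$ was settled for all domains by Maz'ya (see \cite{Ma}): inequality (1) holds if and only if $\mu(E)\le c\,\Capa(E)^{q/p}$ for all compact sets $E$. His proof truncates a function between two levels, which is impossible for $l\ge2$. For $\Omega={\bf R}^n$ and $u=1$ this obstacle was overcome with the help of potentials \cite{Ma,Ad,Da}, and the result passes to extension domains. For irregular domains and $l\ge2$ there are sufficient conditions that are sharp on classes of domains \cite{Be,CPS}, and criteria for special shapes such as peaks \cite{MP}. To our knowledge no criterion was available for a general simply connected plane domain, even when $l=p=q=2$, $u=1$ and $\mu$ is area.

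We give such a criterion for all $l\ge2$ and $1<p\le q<\infty$. Section 1 contains a theorem on Volterra operators with degenerate kernels on trees, which takes the place of truncation. In Section 2 we state the criterion for (1), put it in explicit form for $p<q$, and show that neither the polynomials nor the topological assumption can be dropped. Section 3 contains auxiliary results, and Sections 4 and 5 the proofs.

Embeddings have been reduced to operators on trees before, with scalar positive kernels; see \cite{EHP} for $l=1$ and \cite{Va} for John domains. Cutting a domain along short crosscuts is the method of \cite{BK}, and it was combined with polynomials in \cite{NRS} to prove a density theorem. Capacities that depend on a polynomial appear in \cite{Ma} in connection with other problems.

\punkt{1. Estimates of Volterra operators on trees}
Let $\T$ be a finite or countable tree with root $o$. We write $J\le I$ if the vertex $J$ lies on the path from $o$ to $I$. Let $(X,\mu)$ be a $\sigma$-finite measure space, split into disjoint measurable sets $T(I)$, $I\in\T$, and put
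$$
S(J)=\bigcup_{I\ge J}T(I).
$$
Let $V$ be an $n$-dimensional space of real measurable functions on $X$. Suppose that each vertex $J$ carries a subspace $V_J\subset V$ with a norm $|\cdot|_J$. For a family $\xi=(\xi_J)$, $\xi_J\in V_J$, set
$$
\A\xi=\sum_{J\in\T}\xi_J\,\chi_{S(J)},\qquad
\|\xi\|=\Big(\sum_{J\in\T}|\xi_J|_J^p\Big)^{1/p}.
\eqno(1.1)
$$
The first sum is finite at each point. For example, let $V_J$ be the line spanned by $A(\cdot,J)=\sum_{k=1}^na_k(\cdot)b_k(J)$. Then $\A$ is the Volterra operator with the degenerate kernel $A(x,J)$. When $\T$ is a ray, it is a discrete form of the operator in \cite{Ry}. We study the estimate
$$
\|\A\xi\|_{L_q(\mu)}\le C\|\xi\|.
\eqno(1.2)
$$

\St{Theorem 1.1.}{\it Let $1<p\le q<\infty$. Estimate {\rm(1.2)} holds if and only if there is a constant $K$ such that
$$
\int_{\{|\A\xi|\ge|P|\}}|P|^q\,d\mu\le K^q\|\xi\|^q
\eqno(1.3)
$$
for all $P\in V$ and all finitely supported $\xi$. The best constants satisfy $K\le C\le c(n,q)K$.}

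\St{Remark.} If $V$ consists of the constants, this is the known equivalence of weak and strong type for the Hardy operator on a tree. For $p=q=2$ the theorem can also be derived from the matrix Carleson embedding theorem of Culiuc and Treil \cite{CT}. Our proof is different and does not use the Hilbert space structure. It rests on the fact that an $n$-dimensional space cannot contain $n+1$ almost disjointly supported functions.

\medskip
For $p<q$ it is enough to test one vertex at a time. Put
$$
k_I(x)=\sup\Big\{\Big|\sum_{J\le I}\xi_J(x)\Big|:\ \|\xi\|\le1\Big\},\qquad
B=\sup_{I\in\T}\|k_I\|_{L_q(S(I),\mu)}.
$$

\St{Assertion 1.2.}{\it For $1<p<q<\infty$ the best constant in {\rm(1.2)} satisfies $B/n\le C\le c(p,q)B$.}

\medskip
The upper bound here is the argument of Christ and Kiselev \cite{CK}, carried over to a tree.

\punkt{2. Embeddings of Sobolev spaces on plane domains}
Let $\Omega\ne{\bf R}^2$ be a plane domain, $d(x)={\rm dist}(x,\partial\Omega)$ and $z_0\in\Omega$. Let $u$ be a positive measurable function such that, for every $\lambda>0$,
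$$
u(x)\le D(\lambda)\,u(z)\quad\mbox{if }x,z\in\Omega,\ |x-z|\le\lambda d(z).
\eqno(2.1)
$$
Examples are $u=1$, $u=d^\alpha$ with $\alpha>0$, and $u=e^{\pm|x|}$ when $d$ is bounded. By scaling we may assume $d(z_0)=u(z_0)=1$. Put $B_0=B(z_0,1/2)$.

Throughout, $l\ge2$ and $1<p\le q<\infty$. Let $W$ be the space of real functions on $\Omega$ with finite norm
$$
\|f\|_W=\|f\|_{L_p(B_0)}+\|u\nabla^lf\|_{L_p(\Omega)}.
$$
Since $lp>2$, these functions are continuous. For a Borel measure $\mu$, finite on compact subsets of $\Omega$, we consider the inequality
$$
\|f\|_{L_q(\Omega,\mu)}\le C\|f\|_W,\qquad f\in W.
\eqno(2.2)
$$
For a compact set $E\subset\Omega$ and a polynomial $P$ define
$$
\Capa(E,P)=\inf\{\|f\|_W^p:\ f\in W,\ fP\ge P^2\mbox{ on }E\}.
$$
This quantity does not depend on $\mu$, and for $P=1$ it is the usual capacity. Our main result has two equivalent forms.

\St{Theorem 2.1.}{\it Let $\Omega$ be simply connected. Inequality {\rm(2.2)} holds if and only if
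$$
\int_E|P|^q\,d\mu\le K^q\,\Capa(E,P)^{q/p}
\eqno(2.3)
$$
for all compact sets $E\subset\Omega$ and all polynomials $P$ of degree less than $l$. The best constants satisfy $K\le C\le cK$, where $c$ depends only on $l$, $p$, $q$ and the function $D$ in {\rm(2.1)}.}

\St{Theorem 2.1$'$.}{\it The same is true with {\rm(2.3)} replaced by
$$
\int_{\{|f|\ge|P|\}}|P|^q\,d\mu\le K^q\|f\|_W^q,\qquad f\in W,\ \deg P<l.
\eqno(2.4)
$$}

\St{Remark.} Nothing is assumed about $\partial\Omega$, and $c$ depends on neither $\Omega$ nor $\mu$. Taking $d\mu=|\varphi v|^qdx$, we get a description of the pointwise multipliers $\varphi$ from $W$ to the space with norm $\|vf\|_{L_q}$.

\St{Corollary 2.2.}{\it Let $\Omega$ be simply connected. For compact $F\subset\Omega$ let $K_F$ be the best constant in {\rm(2.3)} over the sets $E\subset\Omega\setminus F$. Then $W$ is compactly embedded in $L_q(\mu)$ if and only if $\inf_FK_F=0$.}

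\medskip
For $p<q$ the capacities can be eliminated. Let $\gamma_z$ be the hyperbolic geodesic from $z_0$ to $z$ (the metric has curvature $-1$). Let $S_z$ be the set of those $x\in\Omega$ for which $\gamma_x$ passes at hyperbolic distance at most $1$ from $z$. As usual $p'=p/(p-1)$.

\St{Theorem 2.3.}{\it Let $\Omega$ be simply connected and $p<q$. The best constant in {\rm(2.2)} satisfies
$$
C^q\asymp\sup_{z\in\Omega}\int_{S_z}\left(\int_{\gamma_z}
\frac{(d(t)+|x-t|)^{(l-1)p'}}{u(t)^{p'}\,d(t)^{p'-1}}\,|dt|\right)^{q/p'}d\mu(x),
\eqno(2.5)
$$
with constants depending only on $l$, $p$, $q$ and $D$.}

\medskip
The next two statements show that Theorem 2.1 needs both the polynomials and a topological assumption.

\St{Assertion 2.4.}{\it For any $l\ge2$ and $1<p\le q<\infty$ there are a simply connected domain, a weight satisfying {\rm(2.1)} and a measure such that {\rm(2.3)} holds for constant $P$, while {\rm(2.2)} fails.}

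\St{Assertion 2.5.}{\it Let $l=p=q=2$ and $u=1$. There are a bounded infinitely connected domain and a measure such that {\rm(2.2)} fails, although for every $k$ inequality {\rm(2.3)} holds with $K^2=4k+5$ for all polynomials of degree at most $k$.}

\medskip
We do not treat the case $q<p$, multipliers into Sobolev spaces of positive order, or domains of higher dimension.

\punkt{3. Auxiliary results}
The letter $c$ denotes constants that may change from line to line.

\St{Lemma 3.1.}{\it If $U_1,\dots,U_{n+1}\in L_q(\mu)$ are linearly dependent, then
$$
\min_i\|U_i\|_{L_q}^q\le n^q\sum_{i<i'}\int\min(|U_i|,|U_{i'}|)^q\,d\mu.
$$}

\St{Proof.} We may assume that the left side equals 1. Put $\hat U_i=U_i/\|U_i\|_{L_q}$, so that $|\hat U_i|\le|U_i|$. In a linear relation among the $\hat U_i$, let $i_0$ be the index of the coefficient of largest modulus. Then $|\hat U_{i_0}|\le\sum_{i\ne i_0}|\hat U_i|$, and hence
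$$
|\hat U_{i_0}|\le\sum_{i\ne i_0}\min(|\hat U_{i_0}|,|\hat U_i|).
$$
One of the $n$ terms on the right has norm at least $1/n$. $\square$

\medskip
The next lemma is well known; see \cite{Bo}.

\St{Lemma 3.2.}{\it For any discs $B_I$, numbers $\alpha_I\ge0$, $\lambda\ge1$ and $1<p<\infty$,
$$
\Big\|\sum\alpha_I\chi_{\lambda B_I}\Big\|_{L_p({\bf R}^2)}\le c(p,\lambda)\Big\|\sum\alpha_I\chi_{B_I}\Big\|_{L_p({\bf R}^2)}.
$$}

\St{Proof.} For $g\ge0$ we have $\int_{\lambda B_I}g\le c\int_{B_I}Mg$, where $M$ is the Hardy--Littlewood maximal operator. Use duality and the boundedness of $M$ in $L_{p'}$. $\square$

\medskip
In the rest of this section $\Omega$ is simply connected, and $\phi$ is a conformal map of the unit disc onto $\Omega$ with $\phi(0)=z_0$. We use two classical facts from \cite{Po}.

The first is Koebe's pair of estimates
$$
|\phi''(\zeta)/\phi'(\zeta)|\le6/(1-|\zeta|^2),\qquad d(\phi(\zeta))\asymp(1-|\zeta|)|\phi'(\zeta)|.
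$$
Thus the hyperbolic length element of $\Omega$ is comparable to $|dx|/d(x)$. We call two points {\it close} if their hyperbolic distance is bounded by an absolute constant. Close points $x,z$ are joined by a bounded number of steps $x_i\to x_{i+1}$ with $|x_{i+1}-x_i|\le d(x_i)/4$. Therefore $d(x)\asymp d(z)$ and $|x-z|\le cd(z)$, and by (2.1) also $u(x)\asymp u(z)$.

The second is the Gehring--Hayman theorem \cite[Theorem 4.20]{Po}: the diameter of a hyperbolic geodesic is at most an absolute constant times the diameter of any curve in $\Omega$ with the same endpoints.

Put $\Phi(w)=\phi(e^{2\pi iw})$, where $w=\theta+iy$, $y>0$. For $y\le1$ the hyperbolic length element is comparable to $|dw|/y$, and
$$
d(\Phi(w))\asymp y|\Phi'(w)|,\qquad|\Phi''(w)/\Phi'(w)|\le c/y.
\eqno(3.1)
$$
The following lemma uses Makarov's martingale of a Bloch function \cite{Mk}.

\St{Lemma 3.3.}{\it There is an absolute constant $c_1$ such that every closed interval $\Delta\subset{\bf R}$ with $|\Delta|\le1$ contains a point $\theta$ for which
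$$
|\Phi'(\theta+iy')|\le c_1|\Phi'(\theta+iy)|,\qquad0<y'\le y\le|\Delta|.
\eqno(3.2)
$$}

\St{Proof.} Let $b=\log\Phi'$. For an interval $\Delta'\subset\Delta$ let $\Gamma$ be the path along the left, upper and right sides of the square with base $\Delta'$. Put $b_{\Delta'}=|\Delta'|^{-1}\int_\Gamma b\,dw$.

Let $\theta\in\Delta'$ and $|\Delta'|/2\le y\le|\Delta'|$. By (3.1),
$$
|b(w)-b(\theta+iy)|\le c\big(1+\log(|\Delta'|/{\rm Im}\,w)\big),\qquad w\in\Gamma.
$$
So the integral converges, and $|b_{\Delta'}-b(\theta+iy)|\le c$.

By Cauchy's theorem $b_{\Delta'}$ is the limit, as $\eps\to0$, of the means of $b$ over $\Delta'+i\eps$. Hence it is the arithmetic mean of the corresponding numbers for the two halves of $\Delta'$. We can therefore choose closed intervals $\Delta=\Delta_0\supset\Delta_1\supset\dots$, each a half of the preceding one, along which ${\rm Re}\,b_{\Delta_k}$ does not increase. Their common point satisfies (3.2). $\square$

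\medskip
We now cut $\Omega$ into a tree of pieces. The essential property is (ii): a branch may be very large, but it is attached to the rest of $\Omega$ along a small set.

\St{Lemma 3.4.}{\it There are a tree $\T$, a partition of $\Omega$ into Borel sets $T(I)$, $I\in\T$, and points $z_I\in\Omega$, with $z_o=z_0$ and $B_0\subset T(o)$, which have the following properties. Here $d_I=d(z_I)$, and $c_0,c_2\ge1$ are absolute constants.

{\rm(i)} Each vertex $I$ has at most $16$ children. The point $z_I$ is close to all points of $T(I)$ and to $z_{I'}$ for each child $I'$. A hyperbolic disc of radius $r$ contains $z_I$ for at most $c(r)$ vertices $I$.

{\rm(ii)} $\Omega\cap\partial S(I)\subset B(z_I,c_0d_I)$.

{\rm(iii)} If a curve $\gamma\subset\Omega$ joins $z_0$ to a point of $S(I)$, then $d_I\le c_2(1+\diam\gamma)$.}

\St{Proof.} Call $\theta\in{\bf R}/{\bf Z}$ {\it $m$-good} if the inequality in (3.2) holds for $0<y'\le y\le2^{-m}$. An $m$-good point is also $(m+1)$-good. So we can choose sets $\Theta_4\subset\Theta_5\subset\dots$ such that $\Theta_m$ is a maximal $2^{-m}$-separated set of $m$-good points. By Lemma 3.3 the half-open arcs between consecutive points of $\Theta_m$ have lengths between $2^{-m}$ and $3\cdot2^{-m}$.

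The vertices of $\T$ are the root and the pairs $I=(m,\Delta)$, where $m\ge4$ and $\Delta$ is one of these arcs. The parent of $I$ is the root if $m=4$, and otherwise is given by the arc of generation $m-1$ containing $\Delta$. Let $\theta_I$ be the left endpoint of $\Delta$, and put
$$
T(I)=\Phi\big(\Delta\times(2^{-m-1},2^{-m}]\big),\qquad z_I=\Phi(\theta_I+i2^{-m}).
$$
Then $S(I)=\Phi(\Delta\times(0,2^{-m}])$. The remaining set $T(o)=\phi\{|\zeta|<e^{-\pi/8}\}$ contains $B_0$ by the Schwarz lemma.

Property (i) follows from the bounds on the arcs and the form $|dw|/y$ of the metric. Properties (ii) and (iii) are trivial for the root, so let $I\ne o$.

The set $\Omega\cap\partial S(I)$ is the image of the upper and the two vertical sides of the rectangle $\Delta\times(0,2^{-m}]$. The image of the upper side has length at most $cd_I$ by (3.1). The same is true of the vertical sides, by (3.1) and (3.2), because the endpoints of $\Delta$ are $m$-good. This gives (ii).

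If $x\in S(I)$, the geodesic $\gamma_x$ meets the image of the upper side at a point $z$ close to $z_I$. Hence $d_I\le cd(z)\le c(1+\diam\gamma_x)$, and (iii) follows from the Gehring--Hayman theorem. $\square$

\punkt{4. Proofs of results from Section 1}
We may assume that $\T$ is finite, that $\mu$ is finite, and that the functions in $V$ are bounded. Indeed, restrict $\xi$ to a finite subtree $\T_0$ containing $o$, and attach each $x\in X$ to the last vertex of $\T_0$ on its path. This does not change the sets $S(J)$, $J\in\T_0$. Then restrict $\mu$ to a set of finite measure on which a basis of $V$ is bounded. Condition (1.3) is preserved, and an upper bound for $C$ that is uniform in these restrictions passes to the limit by Fatou's lemma.

After this reduction the best constant $C$ in (1.2) is finite. Assume (1.3), and write
$$
\|P\|_R=\|P\|_{L_q(S(R),\mu)},\qquad P_Q=\sum_{J\le Q}\xi_J\in V.
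$$
Applying (1.3) to a family supported at one vertex $Q$, with $P=\xi_Q$, we get
$$
\|\xi_Q\|_Q\le K|\xi_Q|_Q.
\eqno(4.1)
$$

We argue by induction, for which the problem has to be enlarged. A pair of measurable maps $x\mapsto\pi(x)\in\T$ and $x\mapsto a_x\in V^*$ is called {\it admissible} if
$$
\int_{\{\pi(x)\ge R\}}|a_x(P)|^q\,d\mu(x)\le\|P\|_R^q
\quad\mbox{for all }P\in V,\ R\in\T.
\eqno(4.2)
$$
Fix subspaces $\{0\}=V^0\subset V^1\subset\dots\subset V^n=V$ with $\dim V^j=j$. Put
$$
\Lambda_j=\sup\int_X|a_x(P_{\pi(x)})|^q\,d\mu(x),
$$
where the supremum is over $\|\xi\|\le1$ and over all admissible pairs for which every $a_x$ vanishes on $V^j$. Clearly $\Lambda_n=0$. The pair given by $x\in T(\pi(x))$ and $a_x(P)=P(x)$ is admissible, so $C^q\le\Lambda_0$.

\St{Lemma 4.1.}{\it For $0\le j<n$ and $0<t<1$,
$$
\Lambda_j\le c(n,q)\left(\Lambda_{j+1}+t^qC^q+t^{-q}K^q\right).
$$}

\St{Proof.} Fix $\xi$ with $\|\xi\|\le1$, an admissible pair $(\pi,a)$ vanishing on $V^j$, and $e\in V^{j+1}\setminus V^j$.

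\medskip
{\it Step 1: removing one dimension.} Where $a_x(e)=0$, the functional $a_x$ vanishes on $V^{j+1}$. So this set contributes at most $\Lambda_{j+1}$. On its complement $Y$ put
$$
b_x=a_x/a_x(e),\qquad d\nu=|a_x(e)|^qd\mu,\qquad Y(R)=\{x\in Y:\pi(x)\ge R\}.
$$
By (4.2) the measure $\nu$ is finite, and
$$
\int_{Y(R)}|b_x(P)|^q\,d\nu\le\|P\|_R^q.
\eqno(4.3)
$$
Remove from $Y$ those sets $Y(R)$ that are $\nu$-null, and put $m_R=0$ for them. For the other $R$ let $m_R\in V^*$ be the $\nu$-mean of $b_x$ over $Y(R)$. For $x\in Y$ define
$$
F(x)=\max|b_x(P_Q)|,\quad
G(x)=\max|(b_x-m_Q)(P_Q)|,\quad
H(x)=\max|b_x(\xi_Q)|,
$$
the maxima being taken over $Q\le\pi(x)$. It suffices to estimate $\int F^qd\nu$.

By (4.3), (4.1) and $p\le q$,
$$
\int H^qd\nu\le\sum_Q\|\xi_Q\|_Q^q\le K^q.
\eqno(4.4)
$$

Let $Q(x)$ be the first vertex at which the maximum in $G(x)$ is attained. The functional $b_x-m_{Q(x)}$ vanishes on $V^j$ and on $e$, hence on $V^{j+1}$. Any two sets $Y(Q)$ are nested or disjoint, so Doob's maximal inequality applies to the means over them. Together with (4.3) it gives, for all $P$ and $R$,
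$$
\int_{\{Q(x)\ge R\}}|(b_x-m_{Q(x)})(P)|^q\,d\nu\le(1+q')^q\int_{Y(R)}|b_x(P)|^q\,d\nu\le(1+q')^q\|P\|_R^q.
$$
Thus the vertices $Q(x)$ and the functionals $(1+q')^{-1}a_x(e)(b_x-m_{Q(x)})$, extended by zero off $Y$, form an admissible pair. Consequently
$$
\int G^qd\nu\le(1+q')^q\Lambda_{j+1}.
\eqno(4.5)
$$

Let $\delta=1/(12(n+1))$ and
$$
E_k=\{x\in Y:\ 2^k<F(x)\le2^{k+1},\ G(x)+H(x)\le\delta2^k\},\qquad k\in{\bf Z}.
$$
Outside these sets $F\le2(G+H)/\delta$. In view of (4.4) and (4.5), it remains to prove
$$
\sum_k2^{kq}\nu(E_k)\le c\left(t^qC^q+t^{-q}K^q\right).
\eqno(4.6)
$$

{\it Step 2: cutting the tree into layers.} Put $y_Q=\max_{R\le Q}|m_R(P_R)|$. These numbers do not decrease along paths from the root. For fixed $k$ let
$$
s_i=2^k(1/4+3\delta i),\qquad i=0,\dots,n+1,
$$
so that $s_0=2^{k-2}$ and $s_{n+1}=2^{k-1}$. For $1\le i\le n+1$ let $\xi^{k,i}$ be the restriction of $\xi$ to the layer $\{Q:s_{i-1}<y_Q\le s_i\}$, and let $f_i=\A\xi^{k,i}$. The layers belonging to different pairs $(k,i)$ are disjoint, so
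$$
\sum_{k,i}\|\xi^{k,i}\|^q\le1.
\eqno(4.7)
$$
Let ${\cal R}_i$ be the set of minimal vertices $R$ with $y_R>s_i$. The sets $S(R)$, $R\in{\cal R}_i$, are disjoint. For $R\in{\cal R}_{n+1}$ the function $f_i$ coincides on $S(R)$ with
$$
U_{i,R}=\sum_{Q\le R}\xi_Q^{k,i}\in V.
$$

Let $x\in E_k$. Then $y_o\le G(x)+H(x)\le s_0$ and $y_{\pi(x)}\ge F(x)-G(x)>s_{n+1}$. So $x\in Y(R)$ for some $R\in{\cal R}_{n+1}$. For $0\le i\le n+1$ let $Q_i$ be the last vertex on the path to $R$ with $y_{Q_i}\le s_i$. At the next vertex $Q$ we have $|m_Q(P_Q)|>s_i$. Therefore
$$
s_i-G(x)-H(x)\le|b_x(P_{Q_i})|\le s_i+G(x).
$$
Since $U_{i,R}=P_{Q_i}-P_{Q_{i-1}}$ and $s_i-s_{i-1}=3\delta2^k$, it follows that $|b_x(U_{i,R})|\ge\delta2^k$. Now (4.3) gives
$$
(\delta2^k)^q\,\nu(E_k\cap Y(R))\le\|U_{i,R}\|_R^q,\qquad i=1,\dots,n+1.
$$
The $n+1$ functions $U_{i,R}$ are linearly dependent. Applying Lemma 3.1 on $S(R)$ and summing over $R\in{\cal R}_{n+1}$, we obtain
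$$
(\delta2^k)^q\,\nu(E_k)\le n^q\sum_{i<i'}\int_X\min(|f_i|,|f_{i'}|)^q\,d\mu.
\eqno(4.8)
$$

{\it Step 3: different layers are almost disjoint.} Let $i<i'$. The function $f_{i'}$ vanishes outside the sets $S(R)$, $R\in{\cal R}_{i'-1}$. On such a set $f_i$ coincides with an element $P$ of $V$. Also $f_{i'}=\A\xi^R$ there, where $\xi^R$ is the restriction of $\xi^{k,i'}$ to the vertices $Q\ge R$. Distinguish the points where $|f_{i'}|<t|P|$ from the others, and apply (1.3) to $\xi^R/t$. This gives
$$
\int_{S(R)}\min(|f_i|,|f_{i'}|)^q\,d\mu\le t^q\int_{S(R)}|f_i|^q\,d\mu+t^{-q}K^q\|\xi^R\|^q.
$$
Summing over $R$, and using (1.2) and $p\le q$, we find
$$
\int_X\min(|f_i|,|f_{i'}|)^q\,d\mu\le t^qC^q\|\xi^{k,i}\|^q+t^{-q}K^q\|\xi^{k,i'}\|^q.
$$
Together with (4.8) and (4.7) this proves (4.6). $\square$

\St{Proof of Theorem 1.1.} The inequality $K\le C$ is obvious. Applying Lemma 4.1 $n$ times, we get
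$$
C^q\le\Lambda_0\le c\left(t^qC^q+t^{-q}K^q\right),\qquad c=c(n,q)\ge1.
$$
Choose $t$ so that $ct^q=1/2$. Since $C<\infty$, the first term can be moved to the left. $\square$

\St{Proof of Assertion 1.2.} The elements $\sum_{J\le I}\xi_J$ with $\|\xi\|\le1$ form a compact symmetric convex subset of $V$. Choose in it a basis $P_1,\dots,P_r$ of its span whose determinant has maximal modulus. By Cramer's rule $k_I\le|P_1|+\dots+|P_r|$. Since $\|P_i\|_{L_q(S(I),\mu)}\le C$, we get $B\le nC$.

For the upper bound let $\T$ be finite, $\|\xi\|\le1$ and $\|g\|_{L_{q'}(\mu)}\le1$. Give the vertex $I$ the mass $|\xi_I|_I^p+\int_{T(I)}|g|^{q'}d\mu$. We have
$$
\int g\,\A\xi\,d\mu=\sum_{J\le I}\int_{T(I)}g\,\xi_J\,d\mu.
$$
Every connected subtree of mass $m$ has a vertex $Q$ whose removal leaves components of mass at most $m/2$. The pairs in this subtree with $J\le Q\le I$ contribute at most $Bm^\beta$ in modulus, where $\beta=1/p+1/q'>1$. Every other pair $J\le I$ of the subtree lies in one of the components.

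Start with $\T$ and repeat this step. The subtrees obtained after $s$ steps have total mass at most $2$, and each has mass at most $2^{1-s}$. So the whole sum is at most $2B\sum_{s\ge0}2^{(1-s)(\beta-1)}$. $\square$

\punkt{5. Proofs of results from Section 2}
Since $lp>2$, the Sobolev and Poincar\'e inequalities give the following. If $U$ is a disc of radius $r$ and $\nabla^lf\in L_p(U)$, then there is a polynomial $P$ of degree less than $l$ with
$$
\sup_U|f-P|\le c\,r^{l-2/p}\|\nabla^lf\|_{L_p(U)}.
\eqno(5.1)
$$
The same holds for a bounded Lipschitz domain $U$, with a constant depending on $U$.

Let $\Omega$ be simply connected. Take the tree of Lemma 3.4 and put $B_I=B(z_I,d_I/2)$. These discs have bounded overlap by Lemma 3.4(i). Let $V$, and each $V_I$, be the space of polynomials of degree less than $l$, with the norms
$$
|P|_I=u(z_I)\,d_I^{2/p-l}\sup_{B_I}|P|.
$$
Define $\A$ by (1.1).

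\St{Lemma 5.1.}{\it {\rm(a)} For every $f\in W$ there are $\xi,\xi'$ such that
$$
|f|\le|\A\xi|+|\A\xi'|,\qquad\|\xi\|+\|\xi'\|\le c\|f\|_W.
$$

{\rm(b)} For every finitely supported $\xi$ there are $f_1,f_2\in W$ such that
$$
|\A\xi|\le|f_1|+|f_2|,\qquad\|f_1\|_W+\|f_2\|_W\le c\|\xi\|.
$$
The constants depend only on $l$, $p$ and $D$.}

\St{Proof.} (a) Let $U_I$ be a hyperbolic disc about $z_I$, of a fixed radius so large that it contains $T(I)$, $B_I$, and $B_{I'}$ for all children $I'$. Let $U_I^*$ be the union of the discs $B(z,d(z)/2)$, $z\in U_I$. Put $g_I=\|u\nabla^lf\|_{L_p(U_I^*)}$. The sets $U_I^*$ have bounded overlap, so $\sum g_I^p\le c\|f\|_W^p$.

Let $P_I$ be the polynomial given by (5.1) for $B_I$. Any point of $U_I$ is reached from $B_I$ by a chain of boundedly many discs $B(z,d(z)/2)$, $z\in U_I$, in which consecutive discs share a disc of radius comparable to $d_I$. Apply (5.1) on each disc and compare the polynomials on the overlaps. This yields
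$$
\sup_{U_I}|f-P_I|\le c\,u(z_I)^{-1}d_I^{l-2/p}g_I.
\eqno(5.2)
$$

Let $\xi'_I$ be the constant on the right of (5.2). Put $\xi_o=P_o$, and $\xi_I=P_I-P_J$ if $J$ is the parent of $I$. As $B_I\subset U_I\cap U_J$, estimate (5.2) gives $|\xi_I|_I\le c(g_I+g_J)$. Also $|\xi_o|_o\le c(\|f\|_{L_p(B_0)}+g_o)$ and $|\xi_I'|_I=cg_I$. So $\|\xi\|+\|\xi'\|\le c\|f\|_W$. On $T(I)$ we have $\A\xi=P_I$ and $\A\xi'\ge\xi_I'\ge|f-P_I|$. This proves (a).

(b) Fix $\eta\in C_0^\infty(B(0,2))$ with $0\le\eta\le1$ and $\eta=1$ on $B(0,3/2)$. Put
$$
\eta_I(x)=\eta\Big(\frac{x-z_I}{c_0d_I}\Big),\qquad\psi_I=(1-\eta_I)\chi_{S(I)}.
$$
By Lemma 3.4(ii), $\psi_I\in C^\infty(\Omega)$. It is locally constant outside a compact subset of the disc $B_I^*=B(z_I,2c_0d_I)$.

We need one more cutoff, to keep large discs $B_I^*$ from affecting the norm on $B_0$. Let $\eps=1/(8c_2)$. If $\eps d_I<1$, put $\zeta_I=1$. Otherwise let $G_I$ be the component of $\Omega\cap B(z_0,2\eps d_I)$ that contains $z_0$, and put
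$$
\zeta_I(x)=1-\chi_{G_I}(x)\,\eta\Big(\frac{x-z_0}{\eps d_I}\Big).
$$
This function is smooth in $\Omega$ and vanishes on $B_0$. By Lemma 3.4(iii), $G_I$ does not meet $S(I)$. So in both cases $\zeta_I=1$ on $S(I)$.

The derivatives of order $k$ of $\eta_I$, $\psi_I$ and $\zeta_I$ are bounded by $cd_I^{-k}$. Put
$$
M_I=\sup_{B_I^*}|\xi_I|,\qquad f_1=\sum_I\psi_I\xi_I,\qquad f_2=\sum_IM_I\eta_I\zeta_I.
$$
Then $\A\xi-f_1=\sum\eta_I\chi_{S(I)}\xi_I$, so $|\A\xi|\le|f_1|+f_2$.

Since $\xi_I$ is a polynomial of degree less than $l$, we have $\nabla^l\xi_I=0$ and
$$
\sup_{B_I^*}|\nabla^k\xi_I|\le cd_I^{-k}M_I,\qquad M_I\le c\,u(z_I)^{-1}d_I^{l-2/p}|\xi_I|_I.
$$
By (2.1), $u\le cu(z_I)$ on $\Omega\cap B_I^*$. Hence
$$
u|\nabla^lf_1|+u|\nabla^lf_2|\le ch,\qquad h=\sum_I|\xi_I|_I\,d_I^{-2/p}\chi_{B_I^*}.
$$
On $B_0$ we have $u\asymp1$. Only the root contributes to $f_1$ there, and only the vertices with $\eps d_I<1$ contribute to $f_2$. So $|f_1|+f_2\le ch$ on $B_0$. Finally, Lemma 3.2 and the bounded overlap of the discs $B_I$ give $\|h\|_{L_p}\le c\|\xi\|$. $\square$

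\St{Proof of Theorems 2.1 and 2.1$'$.} Clearly (2.2) implies (2.4), and (2.4) implies (2.3), with the same constant. The set $\{|f|\ge|P|\}$ is the union of $\{fP\ge P^2\}$ and $\{-fP\ge P^2\}$, and each of these is an increasing union of compact sets. So (2.3) implies (2.4) with the constant $2^{1/q}K$.

Assume (2.4), and let $\xi$ be finitely supported. With $f_1,f_2$ from Lemma 5.1(b),
$$
\{|\A\xi|\ge|P|\}\subset\{|2f_1|\ge|P|\}\cup\{|2f_2|\ge|P|\}.
$$
Thus (1.3) holds with the constant $cK$. By Theorem 1.1, $\|\A\xi\|_{L_q(\mu)}\le cK\|\xi\|$ for all $\xi$. Lemma 5.1(a) now gives (2.2) with $C\le cK$. $\square$

\St{Proof of Corollary 2.2.} By the Sobolev embedding theorem the unit ball of $W$ is bounded and equicontinuous on each compact set $F\subset\Omega$. So the map $f\mapsto f\chi_F$ is compact from $W$ to $L_q(\mu)$. It follows that the embedding is compact if and only if the norm of $f\mapsto f\chi_{\Omega\setminus F}$ tends to zero as $F$ exhausts $\Omega$. By Theorem 2.1, applied to the restriction of $\mu$ to $\Omega\setminus F$, this norm is comparable to $K_F$. $\square$

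\St{Proof of Theorem 2.3.} By Lemma 5.1 the best constants in (2.2) and (1.2) are comparable. By Assertion 1.2 they are comparable to $B$. The largest value at $x$ of a polynomial of degree less than $l$ that is bounded by 1 on $B_J$ is comparable to $(1+|x-z_J|/d_J)^{l-1}$. Therefore
$$
k_I(x)^{p'}\asymp\sum_{J\le I}\omega(x,z_J),\qquad
\omega(x,t)=u(t)^{-p'}d(t)^{2-p'}(d(t)+|x-t|)^{(l-1)p'}.
$$
The inner integral in (2.5) is $\kappa_z(x)=\int_{\gamma_z}\omega(x,t)\,|dt|/d(t)$. The values of $\omega(x,\cdot)$ at close points are comparable, uniformly in $x$.

Let $z$ be close to $z_I$. By the construction in Lemma 3.4, each point of $\gamma_z$ is close to some $z_J$ with $J\le I$, and each such $z_J$ is close to a point of $\gamma_z$. Hence $\kappa_z\le ck_I^{p'}$. The reverse inequality also holds if $\gamma_z$ has hyperbolic length at least 1.

It remains to compare the sets $S_z$ and $S(I)$. If $\gamma_x$ meets $T(I)$, then $x\in S(I)$. So $S_z$ is covered by the sets $S(I)$ for which $T(I)$ has a point at distance at most 1 from $z$. There are boundedly many such $I$, and for each of them $z_I$ is close to $z$.

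Conversely, for $I\ne o$ the set $S(I)$ is covered by boundedly many sets $S_z$, with $z$ in the image of the upper side of the rectangle defining $S(I)$. For these $z$ the length of $\gamma_z$ exceeds 1. Finally $S(o)=S_z$ for any $z$ at distance 1 from $z_0$. Thus $B^q$ is comparable to the right side of (2.5). $\square$

\St{Proof of Assertion 2.4.} Take
$$
\Omega=(-1,\infty)\times(-1,1),\quad z_0=0,\quad u=e^{x_1},\quad d\mu=(2+x_1)^{-1-(l-1)q}dx.
$$
On the square $(j-1,j+1)\times(-1,1)$, $j\ge0$, a function $f\in W$ differs from a polynomial $P_j$ of degree less than $l$ by at most $ce^{-j}\|f\|_W$. Hence, in $\Omega$,
$$
|P_j-P_{j-1}|\le ce^{-j}(1+|x_1-j|)^{l-1}\|f\|_W.
$$
Summation gives $|f|\le c(2+x_1)^{l-1}\|f\|_W$. Therefore $\mu\{|f|\ge1\}\le c\|f\|_W^q$, which yields (2.3) for constant $P$. But $x_1^{l-1}$ belongs to $W$ and not to $L_q(\mu)$. $\square$

\St{Proof of Assertion 2.5.} The domain is the square $\Pi=(-1,1)^2$, with $z_0=0$, together with a sequence of disjoint blocks standing on its upper side. Each block is a chain of levers, depending on an integer $L$ and on small numbers $\lambda$ and $\delta$, chosen in this order. We describe a block in coordinates in which the upper side of $\Pi$ lies on the line $x_2=-1$. Put
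$$
A_j=(j,0),\quad0\le j\le L,\qquad Z_j=\frac{A_j+\lambda A_{j-1}}{1+\lambda},\quad1\le j\le L.
$$
The block is the union of the following sets:
\begin{itemize}
\item the {\it levers}, which are the open triangles with vertices $A_{j-1}$, $A_j$, $(j-\frac12,1)$;
\item the {\it supports}, which are the open triangles with vertices $(j-1,-1)$, $(j,-1)$, $Z_j$, together with their open bases;
\item the discs of radius $\delta$ about all the points $A_j$ and $Z_j$.
\end{itemize}
We take $L=4^s$, $s=1,2,\dots$, and scale the blocks so that they stand over disjoint segments accumulating at a corner of $\Pi$.

Fix one block. The constants below may depend on $L$, $\lambda$ and the scale, but not on $\delta$ or on the other blocks. Let $\|f\|_W\le1$. By (5.1), $f$ is bounded by a constant on the supports, and on each lever it differs from an affine function by at most a constant. By continuity these bounds hold at the points $A_j$ and $Z_j$. An affine function $h$ satisfies $h(A_j)+\lambda h(A_{j-1})=(1+\lambda)h(Z_j)$. Hence
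$$
|f(A_j)-(-\lambda)^jf(A_0)|\le c_3,\qquad0\le j\le L.
\eqno(5.3)
$$

Put $M=\sup\{|f(A_0)|:\|f\|_W\le1\}$, which is finite. We claim that $M\to\infty$ as $\delta\to0$, uniformly with respect to the other blocks. On each lever let $m$ be the affine function of $x_1$ with $m(A_j)=(-\lambda)^j$. Let $m=0$ on the supports and outside the block. Note that $m(Z_j)=0$ on the levers too. Fix a small $r>0$, and let $\delta<r/2$. In the disc of radius $r$ about each point $z\in\{A_j,Z_j\}$ replace $m$ by
$$
m(z)+\sigma\Big(\frac{\log(|x-z|/\delta)}{\log(r/\delta)}\Big)(m(x)-m(z)),
$$
where $\sigma$ is smooth, equal to 0 on $(-\infty,1/3]$ and to 1 on $[2/3,\infty)$. The resulting function is smooth in $\Omega$, vanishes outside the block and equals 1 at $A_0$. Its second derivatives are supported in the annuli $\delta<|x-z|<r$, where they are bounded by $c/(|x-z|\log(r/\delta))$. So its squared norm is at most $c/\log(r/\delta)$, which proves the claim.

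Choose $\delta$ so that $c_3\le\lambda^LM/4$. Let $\mu_L$ be the measure with mass $(\lambda^jM)^{-2}$ at $A_j$, $0\le j\le L$. By (5.3),
$$
|f(A_j)|\le2\lambda^jM\quad\mbox{whenever }\|f\|_W\le1.
\eqno(5.4)
$$
If moreover $|f(A_0)|\ge3M/4$, then $|f(A_j)|\ge\lambda^jM/2$ for all $j$, so that $\int f^2d\mu_L\ge L/4$.

Now let $\|f\|_W\le1$ and $\deg P\le k$. Let $E$ be the set of $j$ with $|P(A_j)|\le|f(A_j)|$. By (5.4) each $j\in E$ contributes at most 4 to $\int_{\{|f|\ge|P|\}}P^2d\mu_L$. Suppose that $E$ has more than $k+1$ elements, and let $j_0$ be the smallest of its $k+1$ largest elements. Lagrange interpolation on the line $x_2=0$ gives $|P(A_j)|\le c(L)\lambda^{j_0}M$ for all $j$, with $c(L)$ depending only on $L$. So the indices $j<j_0$ contribute at most $Lc(L)^2\lambda^2$, which is at most 1 if $\lambda$ was chosen small enough. In all cases
$$
\int_{\{|f|\ge|P|\}}P^2d\mu_L\le4k+5.
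$$

Put $\mu=\sum_{s\ge1}2^{-s}\mu_{4^s}$. By homogeneity it satisfies (2.4), and hence (2.3), with $K^2=4k+5$ for all polynomials of degree at most $k$. But a constant $C$ in (2.2) would satisfy $C^2\ge2^s/4$ for every $s$. $\square$

\end{document}
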